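\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sJ}{\mathsf J}
\newcommand{\cW}{\mathcal W}

\begin{document}
\title[Self-duality of the geometric lemma]{Self-duality of the Geometric Lemma for $p$-adic reductive groups in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan proved that, for complex representations of a $p$-adic reductive group, the Bernstein--Casselman pairing matches the dual of the filtration in the geometric lemma with the filtration for the opposite parabolic subgroup. We prove this over every $\mathbb Z[1/p]$-algebra, and we determine the pairings on the subquotients: they are induced from the Bernstein--Casselman pairings of Levi subgroups. We then find all coefficient rings for which a derived Jacquet functor exists. For each of them, including fields of characteristic $p$, we show that the second adjointness morphism respects the geometric lemma and its subquotients. One consequence is mod $p$ second adjointness for all principal series, admissible or not.
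\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a non-Archimedean local field of residue characteristic $p$, and let $G$ be the group of $F$-points of a connected reductive group. Representations are smooth, with coefficients in a commutative ring $R$. Induction and Jacquet functors are unnormalized, so $R$ need not contain a square root of $p$.

Let $P=MN$ and $Q=LU$ be parabolic subgroups whose Levi factors contain a common maximal split torus $A$. Let $M\bar N$ and $\bar Q=L\bar U$ be their opposites. For a representation $\sigma$ of $M$, the geometric lemma \cite{BZ77} filters $(\Ind_P^G\sigma)_U$ by the cosets in $P\backslash G/Q$. The second adjointness theorem \cite{Ca,Be} gives a canonical pairing $\langle\,,\rangle_L$ between $\pi_U$ and $(\pi^\vee)_{\bar U}$. For $R=\mathbb C$ and $\pi=\Ind_P^G\sigma$, Chan \cite[Theorem 1.1]{Ch} showed that this pairing makes the filtrations given by $P\backslash G/Q$ and $P\backslash G/\bar Q$ dual to each other.

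His theorem leaves three questions. Which pairings does it induce on the subquotients? Does it hold over $\mathbb Z[1/p]$-algebras, as a remark in \cite{Ch} expects for noetherian ones? What happens when $p$ is not invertible? We answer all three.

We need some notation. Let $\cW\subset N_G(A)$ be a set of representatives for $W_M\backslash W/W_L$, where $W,W_M,W_L$ are the relative Weyl groups. It represents both $P\backslash G/Q$ and $P\backslash G/\bar Q$. Write $v\le w$ if $PvQ$ lies in the closure of $PwQ$. For $I\subset\cW$ put
\[ X_I=\bigsqcup_{w\in I}PwQ,\qquad Y_I=\bigsqcup_{w\in I}Pw\bar Q, \]
and call $I$ open, closed or locally closed if $X_I$ is so. For a subgroup $H$ put $H_w=w^{-1}Hw$, and let $\sigma_w$ be the transport of $\sigma$ to $M_w$. For a locally closed, left $P$-stable set $Z\subset G$, let $C_c(Z,\sigma)$ be the space of locally constant $P$-equivariant functions $Z\to\sigma$ with compact support modulo $P$.

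Suppose first that $p\in R^\times$. Fix any $R$-module $E$, for instance $E=R$, and let $\pi^\vee$ be the smooth part of $\Hom_R(\pi,E)$. Then $(\Ind_P^G\sigma)^\vee=\Ind_P^G\sigma'$, where $\sigma'$ is the twist of $\sigma^\vee$ by the modulus character of $P$.

\begin{theorem}\label{thm pairing}
Let $R$ be any $\mathbb Z[1/p]$-algebra, let $\sigma$ be any smooth representation of $M$, and put $\pi=\Ind_P^G\sigma$. Let $I\subset\cW$ be closed.
\begin{enumerate}
\item The canonical pairing identifies $C_c(Y_I,\sigma')_{\bar U}$ with the annihilator of $C_c(G\setminus X_I,\sigma)_U$ in $(\pi_U)^\vee$.
\item Let $w$ be maximal in $I$. If $f\in\pi$ vanishes on $X_{I\setminus\{w\}}$ and $f'\in\pi^\vee$ is supported in $Y_I$, then
\[ \langle f,f'\rangle_L=\int_{(P_w\cap L)\backslash L}\Big\langle \int_{\bar N_w\cap U}f(wul)\,du,\ \int_{\bar N_w\cap\bar U}f'(w\bar ul)\,d\bar u\Big\rangle_{M_w\cap L}\,dl . \]
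The pairing on the right is the canonical pairing of $\sigma_w$ for the parabolic subgroup $M_w\cap Q$ of $M_w$. The measures are those of Section \ref{ss measures}.
\end{enumerate}
\end{theorem}

Part (1) for $R=E=\mathbb C$ is Chan's theorem. Part (2) says that the isomorphisms describing the subquotients in the geometric lemma are self-dual as well.

When $p$ is not invertible there is no Haar measure and the Jacquet functor need not be exact. One must then pass to the derived categories $D(\cdot)$ of smooth representations and replace duals by adjoints. The derived Jacquet functor $\sL_U$ is by definition the left adjoint of $\Ind_Q^G\colon D(L)\to D(G)$. Heyer \cite{He1} constructed it over fields of characteristic $p$ when $\operatorname{char}F=0$. Its existence for $\operatorname{char}F=p$ is left open in \cite{He2}.

\begin{theorem}\label{thm range}
Let $Q\ne G$. The derived Jacquet functor exists if and only if
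\begin{equation}\tag{H}
R=R_1\times R_2,\quad p\in R_1^\times,\quad p\text{ is nilpotent in }R_2,\quad R_2=0\text{ if }\operatorname{char}F=p .
\end{equation}
\end{theorem}

Assume (H). Let $\sR_G$ be the right adjoint of $\Ind_{\bar Q}^G\colon D(L)\to D(G)$. The open cell $\bar QU$ gives the second adjointness morphism
\[ \beta_G(\pi)\colon\Omega\otimes\sR_G\pi\longrightarrow\sL_U\pi, \]
where $\Omega$ is an invertible object (Section \ref{ss beta}). For locally closed $I$, put $\sJ_I(\sigma)=\sL_UC_c(X_I,\sigma)$. These are the pieces of the geometric lemma for $\sL_U\Ind_P^G$. Let $\sR_I\colon D(M)\to D(L)$ be right adjoint to $\tau\mapsto\sL_NC_c(Y_I^{-1},\tau)$, the corresponding piece of the geometric lemma for $\sL_N\Ind_{\bar Q}^G$.

\begin{theorem}\label{thm derived}
Assume \textup{(H)} and let $\sigma\in D(M)$. For locally closed $I\subset\cW$ there are morphisms $\beta_I\colon\Omega\otimes\sR_I(\sigma)\to\sJ_I(\sigma)$, natural in $\sigma$, with the following properties.
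\begin{enumerate}
\item $\beta_{\cW}=\beta_G(\Ind_P^G\sigma)$. If $I'$ is open in $I$, then $(\beta_{I'},\beta_I,\beta_{I\setminus I'})$ is a morphism of distinguished triangles.
\item For $w\in\cW$, the morphism $\beta_{\{w\}}$ is naturally isomorphic to
\[ \Ind_{P_w\cap L}^L\big(\omega_w\otimes\beta_{M_w}(\sigma_w)\big), \]
where $\omega_w$ is the invertible object occurring in the geometric lemma.
\item All $\beta_I$ are isomorphisms if and only if all $\beta_{M_w}(\sigma_w)$ are. This holds if $p\in R^\times$, or if $R$ is artinian and $\sigma$ has admissible cohomology, or if $P$ is minimal.
\end{enumerate}
\end{theorem}

By Theorem \ref{thm range}, this covers every pair $(F,R)$ for which the statement can be formulated. Parts (1) and (2) need no hypothesis on $\sigma$. Invertibility in characteristic $p$ does need one (Remark \ref{rem sharp}).

Here is an outline of the proofs. Chan follows the support of canonical lifts, which come from Bernstein's stabilization theorem. We use instead the map in the other direction, $(\pi_U)^\vee\to(\pi^\vee)_{\bar U}$. It is a single average over a small subgroup of $\bar U$, so its effect on the filtrations and on the subquotients can be computed directly. Only its bijectivity needs the second adjointness theorem of Dat--Helm--Kurinczuk--Moss \cite{DHKM}, and only for cuspidal representations. In Theorem \ref{thm derived} the average is replaced by the kernel $(x,y)\mapsto f(yx)$, which is defined over any ring and is triangular for the order on $\cW$.

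Several ideas come from earlier work. The use of the open cell for second adjointness goes back to \cite{Be,BK}. The geometric picture is that of hyperbolic localization \cite{Br,DG}. For complex admissible representations in general position, constant terms of induced representations are computed by intertwining operators in \cite[Section V]{Wa}. Reductions of second adjointness to representations induced from cuspidal ones appear in \cite{Be,Hel,DHKM}. Over $\mathbb C$, the paper \cite{GLMS} carries support bounds for cuspidal representations along the Bruhat filtration to obtain stabilization. In characteristic $p$, the geometric lemma is due to Heyer \cite{He2}, after work of Hauseux \cite{Ha}. Second adjointness for admissible complexes is due to Hoff--Meier--Spie\ss{} and Heyer \cite{HMS}.

Section \ref{s cells} contains the group theory. Sections \ref{s pairing} and \ref{s geometric} set up the pairing and the filtrations, and Section \ref{s match} proves Theorem \ref{thm pairing}. Section \ref{s derived} treats derived Jacquet functors and proves Theorem \ref{thm range}. Section \ref{s match derived} proves Theorem \ref{thm derived}, and Section \ref{s appl} gives applications.

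\section{Intersections of Bruhat cells}\label{s cells}

\subsection{Notations}
Choose a cocharacter $\lambda$ of $A$ with centralizer $L$ and with positive weights on $U$. Put $a=\lambda(\varpi)$ for a uniformizer $\varpi$. Conjugation by $a$ contracts $U$, and conjugation by $a^{-1}$ contracts $\bar U$. For a subgroup $H\subset G$ write
\[ H^+=H\cap U,\quad H^0=H\cap L,\quad H^-=H\cap\bar U,\quad H^{\ge}=H\cap Q,\quad H^{\le}=H\cap\bar Q . \]
Thus $M^\ge$ and $M^\le$ are opposite parabolic subgroups of $M$, and $P^0=M^0N^0$ is a parabolic subgroup of $L$ with opposite radical $\bar N^0$. The decomposition into root subgroups gives $U=P^+\bar N^+$, $\bar U=P^-\bar N^-$, $P^{\pm}=M^\pm N^\pm$ and $N=N^-N^0N^+$.

The map $f\mapsto f(w\,\cdot)$ identifies $\Ind_P^G\sigma$ with $\Ind_{P_w}^G\sigma_w$ and moves the cells indexed by $w$ to those indexed by $1$. We have not assumed that $P$ is standard. So in any statement about a single $w$ we may take $w=1$.

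\subsection{Open compact subgroups}
Call an open pro-$p$ subgroup $K$ \emph{good} if it is the product, in any order, of its intersections with $Z_G(A)$ and with the root subgroups, and if $aK^+a^{-1}\subset K^+$ and $a^{-1}K^-a\subset K^-$. The Moy--Prasad subgroups of positive depth at a point of the apartment of $A$ are good, so good subgroups form a basis of neighbourhoods of $1$. If $K$ is good, then $K\cap M$ is good in $M$, and $PK=P(K\cap\bar N)$.

\subsection{Opposite cells}
The next two lemmas are known; the second is derived in \cite[Section 3]{Ch} from results on Richardson varieties. Conjugation by $a$ gives short proofs.

\begin{lemma}\label{lem diagonal}
We have $\bar U\cap PQ=P^-$. Consequently $P\cap\bar UQ=P^-P^\ge$.
\end{lemma}

\begin{proof}
As $\bar U=P^-\bar N^-$, it suffices to show that any $n\in\bar N^-\cap PQ$ is trivial. The elements $a^{-k}na^k$ lie in $PQ$ and tend to $1$. The set $P^\ge\bar N^\ge$ is open in $Q$ and the map $P\times Q\to PQ$ is open, so $P\bar N^\ge$ is a neighbourhood of $1$ in $PQ$. For large $k$ we get $a^{-k}na^k\in P\bar N^\ge\cap\bar N^-=\{1\}$. Finally, if $\bar uq\in P$, then $\bar u\in P^-$ and hence $q\in P^\ge$.
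\end{proof}

\begin{lemma}\label{lem triangular}
The set $X_I$ is closed if and only if $Y_I$ is open, and then $X_I\bar U=Y_I$. If $PwQ$ meets $Pv\bar Q$, then $v\le w$.
\end{lemma}

\begin{proof}
Let $X_I$ be closed, and suppose it meets $Pv\bar Q$. It then contains an element $vl\bar u$ with $l\in L$ and $\bar u\in\bar U$. It also contains
\[ (va^{-k}v^{-1})\,vl\bar u\,a^k=vl\,(a^{-k}\bar ua^k), \]
and hence the limit $vl$. So $v\in I$. This gives $X_I\bar U=Y_I$. Taking for $X_I$ the closure of $PwQ$ gives the last assertion. The set $Y_I=X_IQ\bar U$ is open because $Q\bar U$ is open. The converse follows by exchanging $Q$ with $\bar Q$ and passing to complements.
\end{proof}

\section{Bernstein--Casselman canonical pairing}\label{s pairing}

In Sections \ref{s pairing} to \ref{s match} we assume $p\in R^\times$. For a pro-$p$ group $J$, let $e_J$ denote averaging over $J$. For open pro-$p$ subgroups $K$ we have $(\pi^\vee)^K=\Hom_R(\pi^K,E)$. Hence $\pi^\vee$ is left exact in $E$, and it is exact in $\pi$ when $E$ is injective. Brackets $[\,\cdot\,]$ denote classes in a Jacquet module.

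\subsection{The averaging map}
View $\ell\in(\pi_U)^\vee$ as a $U$-invariant linear map $\pi\to E$. If $K$ is good and $K^0$ fixes $\ell$, then
\[ \ell_K:=\ell\circ e_K=\ell\circ e_{K^+}e_{K^0}e_{K^-}=\ell\circ e_{K^-}. \]
Let $J$ be any open compact subgroup of $\bar U$, and take $K$ so small that $K^-\subset J$. Then $\ell\circ e_J=e_J\ell_K$ lies in $\pi^\vee$ and has the same class as $\ell_K$ in $(\pi^\vee)_{\bar U}$. This class is therefore independent of $J$ and $K$.

\begin{definition}
Define $\alpha_\pi\colon(\pi_U)^\vee\to(\pi^\vee)_{\bar U}$ by $\alpha_\pi(\ell)=[\ell\circ e_J]$.
\end{definition}

The map $\alpha_\pi$ is natural in $\pi$ and $E$. It is $L$-equivariant because it does not depend on $J$. We shall see in Section \ref{s match} that it is always bijective. The \emph{canonical pairing} is $\langle x,y\rangle_L=\alpha_\pi^{-1}(y)(x)$. We use the same symbol for its pull-back to $\pi\times\pi^\vee$.

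\subsection{Comparison with canonical lifts}

\begin{lemma}
For $R=E=\mathbb C$, this is the pairing defined by canonical lifts in \cite{Ca,Be,Ch}.
\end{lemma}

\begin{proof}
For $v\in\pi^K$ and $n\ge0$ we have $e_Ka^nv=e_{K^+}a^nv$. Hence
\[ \ell_K=(\ell\circ a^{-n})_K\circ e_Ka^ne_K . \]
So $\ell_K$ lies in the image of $e_Ka^{-n}e_K$ on $\pi^\vee$ for every $n$. That is, $\ell_K$ is the canonical lift of $\alpha_\pi(\ell)$. If $\tilde x\in\pi^K$ is the canonical lift of $x\in(\pi_U)^{K^0}$, then the classical pairing of $x$ with $\alpha_\pi(\ell)$ is $\ell_K(\tilde x)=\ell(x)$.
\end{proof}

\section{Geometric lemma and its dual}\label{s geometric}

\subsection{Measures}\label{ss measures}
Haar measures on unipotent groups are chosen so that open compact subgroups have volume in $p^{\mathbb Z}$. For such a group $V$, let $\delta_V(m)=|\det(\mathrm{Ad}(m)|\operatorname{Lie}V)|$. Thus $\sigma'=\delta_N\otimes\sigma^\vee$.

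Fix a measure on $\bar N$, and let $\int_{P\backslash G}=\int_{\bar N}$ be the invariant integral on $\Ind_P^G\delta_N$. The pairing $\int_{P\backslash G}\langle f(g),f'(g)\rangle$ identifies $\Ind_P^G\sigma'$ with $(\Ind_P^G\sigma)^\vee$. Indeed, on $K$-invariants it is a sum over $g\in P\backslash G/K$ of the pairings on $(P\cap gKg^{-1})$-invariants of $\sigma$ and $\sigma'$, each multiplied by a power of $p$.

For each $w$, transport the measure from $\bar N$ to $\bar N_w$, and write it as a product of measures on $\bar N_w^+$, $\bar N_w^0$ and $\bar N_w^-$. Put $\int_{P_w^0\backslash L}=\int_{\bar N_w^0}$.

\subsection{The two filtrations}
Let $\pi=\Ind_P^G\sigma$. For closed $I$ put
\[ \mathcal A_I=\big(C_c(X_I,\sigma)_U\big)^\vee\subset(\pi_U)^\vee,\qquad \mathcal B_I=C_c(Y_I,\sigma')_{\bar U}\subset(\pi^\vee)_{\bar U}. \]
Thus $\mathcal A_I$ is the annihilator in Theorem \ref{thm pairing}(1). Put $\gr_w=C_c(PwQ,\sigma)_U$ and $\gr'_w=C_c(Pw\bar Q,\sigma')_{\bar U}$. If $w$ is maximal in $I$, then $PwQ$ is open in $X_I$, and $Pw\bar Q$ is closed in $Y_I$ by Lemma \ref{lem triangular}. Restriction gives exact sequences
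\begin{equation}\label{eq rows}
0\to\mathcal A_{I\setminus\{w\}}\to\mathcal A_I\to\gr_w^\vee,\qquad 0\to\mathcal B_{I\setminus\{w\}}\to\mathcal B_I\to\gr'_w\to0 .
\end{equation}
The first is also exact on the right when $E$ is injective.

\subsection{The subquotients}
Take $w=1$. The geometric lemma (\cite{BZ77}; see \cite{Vi} for general coefficients) says that
\[ \Phi f(l)=\int_{\bar N^+}[f(ul)]\,du,\qquad \Phi'f'(l)=\int_{\bar N^-}[f'(\bar ul)]\,d\bar u \]
define isomorphisms
\[ \gr_1\cong\Ind_{P^0}^L(\delta_{\bar N^+}\otimes\sigma_{M^+}),\qquad \gr'_1\cong\Ind_{P^0}^L(\chi\otimes(\sigma^\vee)_{M^-}), \]
where $\chi=\delta_N\delta_{\bar N^-}$. On $M^0$ we also have $\chi=\delta_{N^0}\delta_{\bar N^+}^{-1}$. Hence $\int_{P^0\backslash L}$ identifies $\gr_1^\vee$ with $\Ind_{P^0}^L(\chi\otimes(\sigma_{M^+})^\vee)$. Inducing $\chi\otimes\alpha_\sigma$ therefore gives a map $\gr_1^\vee\to\gr_1'$. For general $w$ we denote this map, induced from $\alpha_{\sigma_w}$, by
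\[ \alpha_w\colon\gr_w^\vee\to\gr'_w . \]

\section{Matching filtrations and subquotients}\label{s match}

\subsection{The averaging map under a filtration}

\begin{proposition}\label{prop filtered}
Let $I$ be closed. Then $\alpha_\pi(\mathcal A_I)\subset\mathcal B_I$. If $w$ is maximal in $I$, the following square commutes:
\[ \xymatrix{\mathcal A_I\ar[r]^{\alpha_\pi}\ar[d]&\mathcal B_I\ar[d]\\ \gr_w^\vee\ar[r]^{\alpha_w}&\gr'_w .} \]
\end{proposition}

\begin{proof}
Let $\ell\in\mathcal A_I$, and choose a good $K$ such that $K^0$ fixes $\ell$. Let $f'\in\Ind_P^G\sigma'$ be the $K$-invariant function representing $\ell_K$. If $g\notin X_IK$, then $\ell$ kills every function supported in $PgK$, so $f'(g)=0$. Hence $f'$ is supported in $X_IK=X_IK^-$. This set lies in $Y_I$ by Lemma \ref{lem triangular}, which proves the first assertion.

For the square, take $w=1$. As $1$ is maximal in $I$, Lemma \ref{lem triangular} shows that $PQ$ is the only cell of $X_I$ meeting $P\bar Q$. Lemma \ref{lem diagonal} then gives
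\begin{equation}\label{eq transversal}
X_I\cap P\bar U=P .
\end{equation}
Let $h\in\Ind_{P^0}^L(\chi\otimes(\sigma_{M^+})^\vee)$ be the image of $\ell$ in $\gr_1^\vee$. It is $K^0$-invariant. All four maps in the square are $L$-equivariant, so it suffices to prove that $\Phi'f'(1)=\alpha_\sigma(h(1))$. Put $c^*=\vol(K\cap\bar N^*)$ for $*\in\{+,0,-\}$.

Suppose $\bar u\in\bar N^-$ and $f'(\bar u)\ne0$. Then $\bar uk\in X_I$ for some $k\in K^-$. By \eqref{eq transversal}, $\bar u\in PK\cap\bar N^-=K\cap\bar N^-$. Therefore
\begin{equation}\label{eq value}
\Phi'f'(1)=c^-[f'(1)] .
\end{equation}

Now let $x\in\sigma^{K\cap M}$. Let $f_x\in\pi^K$ be supported in $PK$ with $f_x(1)=x$. We compute $\ell(f_x)$ in two ways. First,
\[ \ell(f_x)=\ell_K(f_x)=c^+c^0c^-\langle x,f'(1)\rangle . \]
Second, \eqref{eq transversal} gives $X_I\cap PK=(X_I\cap PK^-)K^0K^+=PK^0K^+$. So the restriction of $f_x$ to $X_I$ lies in $C_c(PQ,\sigma)$. Its image under $\Phi$ is $K^0$-invariant, is supported in $P^0K^0$, and has value $c^+[x]$ at $1$. Hence
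\[ \ell(f_x)=c^0c^+\langle[x],h(1)\rangle . \]
As $f'(1)$ is fixed by $K\cap M$, the two formulas give $c^-f'(1)=h(1)\circ e_{K\cap M}$. The class of the right side is $\alpha_\sigma(h(1))$, and \eqref{eq value} finishes the proof.
\end{proof}

\begin{corollary}\label{cor induction}
Let $E$ be injective. If $\alpha_{\sigma_w}$ is bijective for all $w$, then $\alpha_\pi\colon\mathcal A_I\to\mathcal B_I$ is bijective for all closed $I$.
\end{corollary}

\begin{proof}
Use induction on $|I|$, the sequences \eqref{eq rows} and the five lemma.
\end{proof}

\subsection{Reduction to cuspidal representations}
A representation is \emph{cuspidal} if all its proper Jacquet modules vanish.

\begin{proposition}\label{prop cuspidal}
Let $E$ be injective. Suppose that, for $G$ and for each of its Levi subgroups, the dual of every cuspidal representation is cuspidal. Then $\alpha_\pi$ is bijective for every representation $\pi$ of $G$ and every $Q$.
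\end{proposition}

\begin{proof}
We may assume $Q\ne G$ and, by induction, that the result holds for proper Levi subgroups. The source and target of $\alpha$ are exact functors of $\pi$. Put
\[ \pi_1=\bigoplus_P\Ind_P^G(\pi_N), \]
where $P=MN$ runs over the proper parabolic subgroups containing $A$. By Corollary \ref{cor induction}, $\alpha_{\pi_1}$ is bijective.

Let $\pi_0$ and $\pi_2$ be the kernel and the image of the natural map $\pi\to\pi_1$. The kernel maps to zero in each $\pi_N$, so it is cuspidal by exactness. Thus $\alpha_{\pi_0}$ has zero source and zero target, and $\alpha_\pi$ is identified with $\alpha_{\pi_2}$. The snake lemma for $\pi_2\subset\pi_1$ gives
\[ \operatorname{coker}\alpha_{\pi_2}=0,\qquad\ker\alpha_{\pi_2}\cong\operatorname{coker}\alpha_{\pi_1/\pi_2}. \]
The first equality shows that $\alpha$ is surjective for every representation. The second then shows that it is injective.
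\end{proof}

\subsection{Proof of Theorem \ref{thm pairing}}
By \cite[Corollary 1.3]{DHKM}, over any $\mathbb Z[1/p]$-algebra, $\Ind_Q^G$ has as right adjoint the functor $(\cdot)_{\bar U}$ twisted by a modulus character $\delta$. If $\pi_U=0$, then for every representation $\tau$ of $L$,
\[ \Hom_L(\tau,\delta\otimes(\pi^\vee)_{\bar U})=\Hom_G(\Ind_Q^G\tau,\pi^\vee)=\Hom_G(\pi,\Ind_Q^G(\delta_U\otimes\tau^\vee))=0 . \]
So $(\pi^\vee)_{\bar U}=0$, and the hypothesis of Proposition \ref{prop cuspidal} holds for every group. For injective $E$, the map $\alpha$ is therefore always bijective, and (1) follows from Corollary \ref{cor induction}.

For general $E$, choose an exact sequence $0\to E\to E_0\to E_1$ with $E_0$ and $E_1$ injective. The source and target of $\alpha$, and the modules $\mathcal A_I$ and $\mathcal B_I$, are left exact in $E$. So both conclusions pass to $E$.

For (2), put $\ell=\alpha_\pi^{-1}[f']$. It lies in $\mathcal A_I$ by (1). By Proposition \ref{prop filtered}, its image in $\gr_w^\vee$ is the function $l\mapsto\alpha_{\sigma_w}^{-1}(\Phi'f'(l))$. The restriction of $f$ to $X_I$ lies in $C_c(PwQ,\sigma)$. Hence $\ell(f)$ is the integral of this function against $\Phi f$, which is the stated formula. \qed

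\section{Derived Jacquet functors}\label{s derived}

From now on $\ind$ denotes compact induction. It is exact over every ring. Under (H) all categories split according to $R=R_1\times R_2$. So in using (H) we may assume that $p\in R^\times$, or that $p$ is nilpotent and $\operatorname{char}F=0$.

\subsection{Derived coinvariants}
In the next lemma, groups are groups of $F$-points of linear algebraic groups, and unipotent groups are split.

\begin{lemma}\label{lem formalism}
Assume \textup{(H)}. Let $V$ be a normal unipotent subgroup of $H$.
\begin{enumerate}
\item[(C1)] Inflation $D(H/V)\to D(H)$ is fully faithful and has a left adjoint $\sL_V$.
\item[(C2)] If $V\subset H'\subset H$, then $\sL_V$ commutes, through the natural maps, with restriction to $H'$ and with $\ind_{H'}^H$.
\item[(C3)] If $V'$ is also normal and unipotent and $B$ is inflated from $H/V'$, then the natural map $\sL_VB\to\sL_{VV'}B$ is an isomorphism.
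\item[(C4)] If $H=H'V$ and $V'=H'\cap V$ is unipotent, then $\sL_V\ind_{H'}^H\cong\omega\otimes\sL_{V'}$, where $\omega=\sL_V\ind_{H'}^HR$. The object $\omega$ is a character, trivial on unipotent subgroups. It lies in degree $0$ if $p\in R^\times$, and in degree $-\dim_{\mathbb Q_p}V'\backslash V$ if $p$ is nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p\in R^\times$, then $\sL_V$ is the exact functor of coinvariants and these facts are classical \cite{BZ77,Vi}. For $R=\mathbb F_p$ they are due to Heyer. See \cite[Theorem 3.2.3, Proposition 3.2.19, Example 3.4.24]{He1} for (C1) and restriction, and \cite[Section 2.2]{He2} for the rest.

Let $R$ be an algebra over $\Lambda=\mathbb Z/p^n$. Restriction of scalars is conservative and preserves products. Every complex over $\Lambda$ is an iterated extension of $n$ complexes over $\mathbb F_p$. Inflation preserves products over $\mathbb F_p$, hence over $\Lambda$, hence over $R$. The category $D(H/V)$ is compactly generated, by the objects $\ind_K^{H/V}R$ with $K$ open, pro-$p$ and torsion-free. So $\sL_V$ exists. By adjunction it commutes with derived extension of scalars.

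Each isomorphism asserted in (C1)--(C4) is a natural map, built from units and counits, between functors that preserve direct sums. In (C4) the map is
\[ \sL_V\ind B\to\sL_V\ind(\sL_{V'}B)=\sL_V(\ind R\otimes\sL_{V'}B)\to\omega\otimes\sL_{V'}B . \]
These maps commute with derived extension of scalars. They are invertible over $\Lambda$ because $\mathbb F_p\otimes^{\mathbb L}_\Lambda-$ is conservative. They are then invertible over $R$ because the objects $R\otimes^{\mathbb L}_\Lambda B$ generate. Finally, over $\Lambda$ the object $\omega$ reduces to a shift of $\mathbb F_p$, so it is a shift of $\Lambda$. The group $\Lambda^\times$ is finite and unipotent groups are divisible, so they act trivially on $\omega$.
\end{proof}

We omit inflation from the notation and write $\eta\colon B\to\sL_VB$ for the unit. A \emph{$V$-equivalence} is a morphism that $\sL_V$ makes invertible. By (C1), $\eta$ is the unique $V$-equivalence from $B$ to an inflated object, up to unique isomorphism. By (C2), being a $V$-equivalence can be tested after restriction to $V$, and it is preserved by $\ind_{H'}^H$ when $V\subset H'$.

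\subsection{Proof of Theorem \ref{thm range}}
If (H) holds, restriction to $Q$ followed by $\sL_U$ is the required left adjoint.

Conversely, suppose that a left adjoint exists. Then $\Ind_Q^G\colon D(L)\to D(G)$ preserves products. The functor $\Ind_Q^G\colon D(Q)\to D(G)$ is conservative and preserves products. Hence inflation $D(L)\to D(Q)$ preserves products. For representations $B_n$ of a group $H$, the product in $D(H)$ satisfies
\[ H^1\Big(\prod_nB_n\Big)=\varinjlim_{J}\prod_nH^1(J,B_n), \]
where $J$ runs over the open compact subgroups of $H$.

Take $R$-modules $E_n$ and put $B_n=C_c^\infty(L,E_n)$. For $H=L$ the right side is zero. So it is zero for $H=Q$ too. Fix a good $K$. By Shapiro's lemma, every continuous homomorphism $K^+\to E_n$ comes from a class in $H^1(K^\ge,B_n)$, by restriction to $K^+$ and evaluation at $1$. It follows that \emph{any sequence of continuous homomorphisms $K^+\to E_n$ vanishes on a common open subgroup}.

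As $U\ne1$, the group $K^+$ maps continuously onto an open compact subgroup of $F$. If $\operatorname{char}F=p$, that subgroup is isomorphic to $\prod_{\mathbb N}\mathbb F_p$. The coordinate maps to $R/pR$ then show that $R/pR=0$. If $\operatorname{char}F=0$, it maps onto $\mathbb Z_p$. The maps $\mathbb Z_p\to R/p^nR$ then show that some $p^m$ lies in every $p^nR$. Write $p^m=p^{2m}x$. Then $e=p^mx$ is idempotent, $p$ is invertible in $eR$, and $p^m(1-e)=0$. \qed

\subsection{The second adjointness morphism}\label{ss beta}
Assume (H) from now on. We need the construction for $H=G$, for $H=M$, and also for the non-reductive group $H=P$. For a representation $\tau$ of $H^0$ put
\[ i_H\tau=\ind_{H^\le}^H\tau,\qquad c_H\tau=\ind_{H^0}^{H^\ge}\tau . \]
Let $j_H\colon c_H\tau\to i_H\tau$ be the $H^\ge$-equivariant embedding onto the functions supported in the open set $H^-H^\ge$. The functor $i_H$ is exact and preserves direct sums, so it has a right adjoint $\sR_H\colon D(H)\to D(H^0)$. Let $\epsilon$ be the counit. By (C4), $S_H=\sL_{H^+}c_H$ is the tensor product with an invertible object, which we call $\Omega$ when $H=G$. Define
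\[ \beta_H(\pi)=\sL_{H^+}(\epsilon\circ j_H)\colon\ S_H\sR_H\pi\to\sL_{H^+}\pi . \]

As $S_H$ is an equivalence, Yoneda's lemma characterizes this morphism as follows.

\begin{quote}
(Y) A morphism $b\colon Z\to\sL_{H^+}\pi$ is isomorphic to $\beta_H(\pi)$ over $\sL_{H^+}\pi$ if and only if there are bijections $\Hom(i_H\tau,\pi)\cong\Hom(S_H\tau,Z)$, natural in $\tau\in D(H^0)$, under which composition with $b$ becomes $\phi\mapsto\sL_{H^+}(\phi j_H)$.
\end{quote}

\subsection{A criterion for invertibility}
The next proposition is in substance the second adjointness of \cite{DHKM} and of \cite[Theorem C]{HMS}. We need it for the particular map $\beta_G$, so we give a proof. It rests on the comparison of inductions in \cite[Theorem B]{HMS}.

\begin{proposition}\label{prop invertible}
Let $\pi\in D(G)$. Then $\beta_G(\pi)$ is an isomorphism if $p\in R^\times$, or if $R$ is artinian and $\pi$ has admissible cohomology.
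\end{proposition}

\begin{proof}
Let $K$ be good, and torsion-free if $p$ is nilpotent. Put $K_n=a^nKa^{-n}$. The Hecke operator $Tv=\sum_{u\in K^+/K_1^+}uav$ acts on the invariants of $K$, $K^\ge$ and $K^+$, and hence on their cohomology. Call an $R[T]$-module \emph{stable} if it is the direct sum of a part where $T$ is nilpotent and a part where $T$ is invertible. Stable modules are closed under kernels, cokernels and extensions.

Each $H^i(K,\pi)$ is stable. For $p\in R^\times$ this is the stabilization theorem of \cite[Section 4]{DHKM}. In the admissible case $H^i(K,\pi)$ has finite length (cf.\ \cite[Section 3.4]{Em}), and Fitting's lemma applies.

Each $H^i(K^\ge,B)$ is stable for $B$ inflated from $L$. This is clear if $p\in R^\times$. Otherwise, as $K^\ge$ has finite cohomological dimension, we may assume that $B$ is a single representation killed by $p$. Then $T$ acts on $H^s(K^+,B)=H^s(K^+,\mathbb F_p)\otimes B$ as $T\otimes a$, and the first factor is finite. The Hochschild--Serre spectral sequence gives the claim.

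The objects $\tau=\ind_{K^0}^LR$ generate $D(L)$ as $K$ varies. For such $\tau$,
\[ c_G\tau=\varinjlim_n\ind_{K_n^\ge}^QR,\qquad i_G\tau=\varinjlim_n\ind_{K_n}^GR . \]
The first formula is clear. In the second, the transition maps are $1_{K_n}\mapsto1_{K_{n+1}K_n}$, and the map to $i_G\tau$ is $1_{K_n}\mapsto1_{\bar UK_n}$. It is onto because the translates of $c_G\tau$ span $i_G\tau$. It is injective because, for $g,g'$ in a fixed compact set and $n$ large, $\bar UK_ng$ meets $\bar UK_ng'$ only if $K_ng=K_ng'$. In both systems the transition maps induce $T$. We obtain a commutative square
\[ \xymatrix{\Hom_{D(G)}(i_G\tau,\pi[i])\ar[r]\ar[d]_{\phi\mapsto\eta\phi j_G}&H^i(K,\pi)[T^{-1}]\ar[d]\\ \Hom_{D(Q)}(c_G\tau,\sL_U\pi[i])\ar[r]&H^i(K^\ge,\sL_U\pi)[T^{-1}] .} \]
We must show that the left map is bijective. The rows are bijective by stability and the Milnor sequence. The right map is restriction to $K^\ge$ followed by $\eta$.

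Restriction is bijective after inverting $T$. Indeed, if a vector $v$ in a representation of $G$ is fixed by $K^\ge$, then for large $n$ the vector $a^nv$ is fixed by $K\cap K_n$, and so $T^nv$ is fixed by $K$. Apply this to a K-injective resolution of $\pi$ with injective terms.

It remains to treat $\eta$. Its cone $B$ has $\sL_UB=0$. By Hochschild--Serre it suffices to prove the vanishing of
\[ H^s(K^+,B)[T^{-1}]=\varinjlim_nH^s(K_{-n}^+,B), \]
where the transition maps are corestrictions. If $p\in R^\times$, this module is $H^s(B)_U=0$. Otherwise put $d=\dim_{\mathbb Q_p}U$ and $R^*=\Hom(R,\mathbb Q/\mathbb Z)$. By Poincar\'e duality for $K_{-n}^+$ \cite[Chapter I]{Se}, its Pontryagin dual is $\varprojlim_n\Hom_{D(K_{-n}^+)}(B,R^*[d-s])$. As $U=\bigcup_nK_{-n}^+$, the Milnor sequence shows that this is a quotient of $\Hom_{D(U)}(B,R^*[d-s])=0$.
\end{proof}

\section{Matching filtrations in derived categories}\label{s match derived}

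\subsection{A triangular kernel}
For locally closed $I$, and for representations $\sigma$ of $P$ and $\tau$ of $L$, put
\[ C_I\sigma=C_c(X_I,\sigma),\qquad C'_I\tau=C_c(Y_I^{-1},\tau). \]
In the second space the functions are left $\bar Q$-equivariant. These are representations of $Q$ and of $P$ respectively. Both functors are exact and preserve direct sums. If $I'$ is open in $I$ and $I''=I\setminus I'$, then Lemma \ref{lem triangular} gives exact sequences
\begin{equation}\label{eq ses}
0\to C_{I'}\to C_I\to C_{I''}\to0,\qquad0\to C'_{I''}\to C'_I\to C'_{I'}\to0 .
\end{equation}

View $f\in c_G\tau$ as a function on $G$ supported in $\bar UQ$. If $yx=\bar uq$, then $xq^{-1}=y^{-1}\bar u$. So Lemma \ref{lem triangular} gives
\begin{equation}\label{eq kernel}
x\in PwQ,\quad y^{-1}\in Pv\bar Q,\quad f(yx)\ne0\quad\Longrightarrow\quad v\le w .
\end{equation}

\begin{lemma}
The formula $\kappa_I(f)(x)(y)=f(yx)$ defines a $Q$-equivariant map $\kappa_I\colon c_G\tau\to C_IC'_I\tau$, natural in $\tau$.
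\end{lemma}

\begin{proof}
Only the conditions on supports need checking. Write $I=I_1\setminus I_2$ with $I_2\subset I_1$ both open. The set $Y_{I_1}$ is closed, so the formula defines an element of $\Ind_P^GC'_{I_1}\tau$. By \eqref{eq kernel}, this element vanishes outside $X_{I_1}$. Restrict it to the closed subset $X_I$ of $X_{I_1}$. By \eqref{eq kernel} again, its values there vanish on $Y_{I_2}^{-1}$, so they lie in $C'_I\tau$.
\end{proof}

Let $\rho_I$ be the right adjoint of $C'_I$ on the abelian categories, with counit $\epsilon_I$. Put
\[ \gamma_I=C_I(\epsilon_I)\circ\kappa_I\colon\ c_G\rho_I\sigma\to C_I\sigma . \]
By \eqref{eq kernel}, $f(yx)=0$ for $x\in X_{I''}$ and $y\in Y_{I'}^{-1}$. This says that both squares in the following diagram commute:
\begin{equation}\label{eq diagram}
\vcenter{\xymatrix{0\ar[r]&c_G\rho_{I'}\sigma\ar[r]\ar[d]^{\gamma_{I'}}&c_G\rho_I\sigma\ar[r]\ar[d]^{\gamma_I}&c_G\rho_{I''}\sigma\ar[r]\ar[d]^{\gamma_{I''}}&0\\ 0\ar[r]&C_{I'}\sigma\ar[r]&C_I\sigma\ar[r]&C_{I''}\sigma\ar[r]&0 .}}
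\end{equation}
If $\sigma$ is injective, the top row is exact, as one sees by applying $\Hom_P(-,\sigma)$ to the second sequence in \eqref{eq ses}.

\begin{proof}[Proof of Theorem \ref{thm derived}(1)]
Replace $\sigma$ by a K-injective complex of injective representations of $P$. Then $\rho_I\sigma$ represents $\sR_I(\sigma)$. Define $\beta_I=\sL_U(\gamma_I)$. Applying $\sL_U$ to \eqref{eq diagram} gives the morphism of triangles. The map $\kappa_{\cW}$ is $j_G$ followed by the unit of Frobenius reciprocity for $\Ind_P^G$. Hence $\beta_{\cW}=\beta_G(\Ind_P^G\sigma)$.
\end{proof}

The morphism $\beta_I$ is characterized as in (Y), with $\Hom_{D(P)}(C'_I\tau,\sigma)$ in place of $\Hom(i_H\tau,\pi)$ and with the map $\phi\mapsto\sL_U(C_I(\phi)\kappa_I)$. To compute $\beta_{\{w\}}$ we take $w=1$. We pass first from $G$ to $P$, and then from $P$ to $M$.

\subsection{From $G$ to $P$}
Put $Q'=P^0U$, a cocompact subgroup of $Q$. Put $c'=\ind_{P^\ge}^{Q'}$ and $\omega_1=\sL_Uc'R$. By (C4),
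\begin{equation}\label{eq omega}
\sL_Uc'\cong\omega_1\otimes\sL_{P^+}.
\end{equation}

\begin{lemma}\label{lem G to P}
For $\sigma\in D(P)$ we have $\beta_{\{1\}}\cong\Ind_{P^0}^L(\omega_1\otimes\beta_P(\sigma))$.
\end{lemma}

\begin{proof}
Let $\tau\in D(L)$. Restriction of functions gives
\[ C_{\{1\}}=\Ind_{Q'}^Qc',\qquad C'_{\{1\}}\tau=i_P\tau,\qquad(c_G\tau)|_{Q'}=c'c_P\tau . \]
By (C2) and \eqref{eq omega} we obtain
\[ \sL_UC_{\{1\}}\sigma\cong\Ind_{P^0}^L(\omega_1\otimes\sL_{P^+}\sigma),\qquad(S_G\tau)|_{P^0}\cong\omega_1\otimes S_P\tau . \]

Let $x\in Q'$ and $y\in P$. By Lemma \ref{lem diagonal}, $f(yx)=0$ unless $y\in P^-P^\ge$. Hence $\kappa_{\{1\}}$ corresponds to $c'(j_P)$ under Frobenius reciprocity for $Q'\subset Q$. For $\phi\colon i_P\tau\to\sigma$, the map $C_{\{1\}}(\phi)\kappa_{\{1\}}$ therefore corresponds to $c'(\phi j_P)$. By (C2), both restriction and $\Ind_{Q'}^Q$ carry $\eta$ to $\eta$. So $\sL_U(C_{\{1\}}(\phi)\kappa_{\{1\}})$ corresponds, under Frobenius reciprocity for $P^0\subset L$, to
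\[ \sL_Uc'(\phi j_P)=\omega_1\otimes\sL_{P^+}(\phi j_P). \]
Now consider the natural bijections
\begin{align*}
\Hom_{D(P)}(i_P\tau,\sigma)&\cong\Hom_{D(P^0)}(\omega_1\otimes S_P\tau,\ \omega_1\otimes S_P\sR_P\sigma)\\
&\cong\Hom_{D(L)}\big(S_G\tau,\ \Ind_{P^0}^L(\omega_1\otimes S_P\sR_P\sigma)\big).
\end{align*}
By the above, composition with $\Ind_{P^0}^L(\omega_1\otimes\beta_P(\sigma))$ sends the image of $\phi$ to $\sL_U(C_{\{1\}}(\phi)\kappa_{\{1\}})$. The lemma follows from (Y).
\end{proof}

\subsection{From $P$ to $M$}

\begin{lemma}\label{lem unipotent}
Let $\tau\in D(N^0)$ and $B=\ind_{N^\le}^N\tau$. Then $\eta\colon B\to\sL_NB$ is an $N^\ge$-equivalence.
\end{lemma}

\begin{proof}
If $p\in R^\times$, integration over $N^+$ identifies both $B_{N^\ge}$ and $B_N$ with $\tau_{N^0}$.

Otherwise $\operatorname{char}F=0$. We prove the statement for every unipotent group $N$ with an action of $\mathbb G_m$, by induction on the dimension. If $N\ne1$, choose a non-trivial central algebraic subgroup $C$ on which $\mathbb G_m$ has a single weight. Put $N_1=N/C$ and factor $\eta$ as
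\[ B\to\sL_CB\to\sL_{N_1}\sL_CB . \]
We claim that the first map is an $N^\ge$-equivalence, and that $\sL_CB\cong\ind_{N_1^\le}^{N_1}\tau_1$ for some $\tau_1\in D(N_1^0)$. There are three cases.
\begin{itemize}
\item If $C\subset N^-$, then $B$ is inflated from $N_1$. The first map is an isomorphism, and $\tau_1=\tau$.
\item If $C\subset N^0$, then $\tau_1=\sL_C\tau$, by (C2) and (C3).
\item If $C\subset N^+$, write $B=\ind_{N^\le C}^N\ind_{N^\le}^{N^\le C}\tau$. Then $\tau_1$ is a shift of $\tau$, by (C2) and (C4).
\end{itemize}
In the last two cases the first map is a $C$-equivalence and $C\subset N^\ge$. This proves the claim. By induction, the second map is an $N_1^\ge$-equivalence. As $N_1^\ge=N^\ge/(N^\ge\cap C)$, it is an $N^\ge$-equivalence by (C1).
\end{proof}

\begin{lemma}\label{lem P to M}
For $\sigma\in D(M)$, the morphism $\beta_P(\sigma)$ is isomorphic to the inflation of $\beta_M(\sigma)$ from $M^0$ to $P^0$.
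\end{lemma}

\begin{proof}
By (C3), $\sL_{P^+}$ agrees with $\sL_{M^+}$ on objects inflated from $M^\ge$. In particular the two morphisms have the same target.

Put $P'=M^\le N=P^\le N^+$, a cocompact subgroup of $P$. For $\tau\in D(P^0)$ put $B=\ind_{P^\le}^{P'}\tau$, so that $i_P\tau=\Ind_{P'}^PB$. By (C4) and (C3), $\sL_NB\cong\omega\otimes\sL_{N^\le}\tau$ is inflated from an object $\tau'\in D(M^0)$. By (C1), $\tau'$ is functorial in $\tau$. By (C2), the map
\[ \Ind_{P'}^P(\eta)\colon i_P\tau\to i_M\tau' \]
is an $N$-equivalence. Hence every $\phi\colon i_P\tau\to\sigma$ equals $\phi'\circ\Ind_{P'}^P(\eta)$ for a unique $\phi'\colon i_M\tau'\to\sigma$ in $D(M)$.

Let $c''$ be the subfunctor of $\Ind_{P'}^P$ formed by the functions supported in the open set $P'P^\ge=P^-P^\ge$. As $P'\cap P^\ge=M^0N^\ge$, we have $c''=\ind_{M^0N^\ge}^{P^\ge}$. On $B$, the inclusion of this subfunctor is $j_P$. On $\tau'$ it is $j_M$. Therefore
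\begin{equation}\label{eq open cell}
\phi j_P=\phi'j_M\circ c''(\eta).
\end{equation}
By Lemma \ref{lem unipotent} and (C2), $c''(\eta)$ is an $N^\ge$-equivalence. Put
\[ e=\sL_{P^+}c''(\eta)\colon S_P\tau\to S_M\tau' . \]
Since $\sL_{N^0}\sL_{P^+}=\sL_{M^+}\sL_{N^\ge}$, the map $e$ is an $N^0$-equivalence. We obtain natural bijections
\begin{align*}
\Hom_{D(P)}(i_P\tau,\sigma)&\cong\Hom_{D(M)}(i_M\tau',\sigma)\cong\Hom_{D(M^0)}(S_M\tau',S_M\sR_M\sigma)\\
&\cong\Hom_{D(P^0)}(S_P\tau,S_M\sR_M\sigma),
\end{align*}
the last being composition with $e$. Composition with $\beta_M(\sigma)$ sends the image of $\phi$ to $\sL_{M^+}(\phi'j_M)\circ e$. By \eqref{eq open cell} this equals $\sL_{P^+}(\phi j_P)$. The lemma follows from (Y).
\end{proof}

\subsection{Coincidence of filtrations}

\begin{proof}[Proof of Theorem \ref{thm derived}(2) and (3)]
Part (2) is the combination of Lemmas \ref{lem G to P} and \ref{lem P to M}. All the bijections used there are natural in $\sigma$.

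By (1) and induction on $|I|$, all $\beta_I$ are invertible if and only if all $\beta_{\{w\}}$ are. Induction and tensoring with $\omega_w$ are conservative, so (2) gives the equivalence in (3). The first two sufficient conditions follow from Proposition \ref{prop invertible} for the groups $M_w$. If $P$ is minimal, then $M_w\subset L$ and $\beta_{M_w}$ is the identity.
\end{proof}

\begin{remark}\label{rem sharp}
Unconditional invertibility fails in characteristic $p$, already for $P=G$. The functor $\sL_U$ commutes with direct sums, whereas the right adjoint of parabolic induction in general does not \cite[Proposition 4.24]{AHV}. This obstruction is pointed out in \cite{HMS}.
\end{remark}

\section{Applications}\label{s appl}

\subsection{Second adjointness and parabolic induction}
Say that $\pi\in D(G)$ \emph{satisfies second adjointness} if $\beta_G(\pi)$ is invertible for every pair of opposite parabolic subgroups. Theorem \ref{thm derived} gives the following at once.

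\begin{corollary}
Assume \textup{(H)}. If $\sigma\in D(M)$ satisfies second adjointness, then so does $\Ind_P^G\sigma$.
\end{corollary}

\subsection{Principal series in characteristic $p$}
The second adjointness of \cite{HMS} requires admissible cohomology. For principal series no such condition is needed.

\begin{corollary}
Let $\operatorname{char}F=0$, let $p$ be nilpotent in $R$, and let $P$ be minimal. For all $\sigma\in D(M)$ and $\tau\in D(L)$ there is a natural isomorphism
\[ \Hom_{D(G)}(\Ind_{\bar Q}^G\tau,\ \Ind_P^G\sigma)\cong\Hom_{D(L)}(\Omega\otimes\tau,\ \sL_U\Ind_P^G\sigma). \]
Here $\Omega$ is a character placed in degree $-\dim_{\mathbb Q_p}U$.
\end{corollary}

\begin{proof}
The left side is $\Hom_{D(L)}(\tau,\sR_G\Ind_P^G\sigma)$, and $\beta_{\cW}$ is invertible by Theorem \ref{thm derived}(3).
\end{proof}

This applies, for example, to the universal principal series $C_c^\infty(N\backslash G)$, which is far from admissible.

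\end{document}
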